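\documentstyle[aps,preprint]{revtex}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\Tr{{\rm Tr}\,}

\begin{document}
\title{Optimal Information Gain in Quantum Measurements with a Mixed Apparatus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the largest amount of information that an apparatus in a given mixed state
can acquire about an observable with given outcome probabilities. The resulting relation
between information gain and mixedness is attained in every dimension, and can be stronger
than the one based on the dimension of the apparatus by an arbitrarily large factor. This
information is in general accessible only by reading many apparatuses jointly. We prove,
however, that a single measurement which merely permutes the levels of the apparatus comes
within $1-\log e+\log\log e\approx 0.0861$ bits of the optimum, whatever the dimension, the
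apparatus state and the probabilities. No smaller constant is possible.
\end{abstract}

\vspace*{0.5cm}

A measurement leaves a record of a system in an apparatus. If the apparatus starts in a
mixed state, part of its state space is already occupied by noise, and the records of
different outcomes may be forced to overlap. Vedral \cite{Vedral} identified the
information gain $I_m$ in this situation with the classical correlations between the system
and the apparatus, and showed that
\be
I_m+S(\rho)\le\log N, \label{old}
\ee
where $\rho$ is the initial state of the apparatus and $N$ is its dimension. The same limit
governs the capacity of mixed environments \cite{Zwolak}, and it is the right asymptotic
rate for a sender who is free to choose a code \cite{Korzekwa}. In a measurement, however,
the number of outcomes and their probabilities are set by the system. For that setting,
later work has found the best probability of a correct pointer reading
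\cite{Guryanova,Cesario} and has bounded the information gain by thermodynamic quantities
\cite{Debarba,Cesario}. Two questions remain. How large can $I_m$ actually be? And since
$I_m$ is an asymptotic quantity, how much of the optimum is available in a single
measurement?

In this letter we answer both questions for every finite apparatus. We first replace
$\log N$ in (\ref{old}) by the exact maximum. This step applies known ideas on sums of
Hermitian matrices \cite{Klyachko,Fulton,Kirwan}, for which we give a direct proof. We then
prove our main result, that a single measurement can always come within $0.0861$ bits of
this maximum, and that the constant is optimal. The closest earlier results are two.
Frenkel \cite{Frenkel} showed that permutations of the apparatus levels are optimal for a
single readout, which leaves open how far they fall below the asymptotic optimum. Cicalese,
Gargano and Vaccaro \cite{CGV} obtained the same constant, first met in Huffman coding
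\cite{Gallager}, in a classical problem that corresponds to a {\em pure} apparatus. To our
knowledge no such bound was known for a general mixed one.

We first fix the notation. Logarithms are to base two, $H$ is the Shannon entropy and $S$
the von Neumann entropy. For a Hermitian matrix $B$, let $\Lambda_k(B)$ be the sum of its
$k$ largest eigenvalues. This is a concave function of $k$, and it equals the maximum of
$\Tr P_VB$ over projectors $P_V$ onto $k$-dimensional subspaces $V$. One spectrum is
majorized by another of the same total if none of its sums $\Lambda_k$ is larger, and it
then has at least as much entropy.

Let us now describe the measurement. The system is in the state
$\sum_{i=1}^d a_i|i\rangle$, with $p_i=|a_i|^2$, and $\rho$ has eigenvalues
$r_1\ge\dots\ge r_N$. The interaction is $U=\sum_iU_i\otimes|i\rangle\langle i|$, so that
outcome $i$ leaves the record $U_i\rho U_i^\dagger$. This is the model of \cite{Vedral},
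except that we impose no orthogonality condition on the unitaries $U_i$; removing that
condition was posed there as an open problem. Writing $A_i=p_iU_i\rho U_i^\dagger$, the final
state of the apparatus and the information gain are
\be
B=\sum_iA_i,\qquad I_m=S(B)-S(\rho).
\ee
Let $I_{\max}$ be the maximum of $I_m$ over all $U_i$. Let $I_1$ be the maximum, over all
$U_i$ and all generalized measurements on one apparatus, of the Shannon mutual information
between $i$ and the reading. Holevo's bound \cite{Holevo} gives $I_1\le I_{\max}$.

To state the exact relation we need a notion from Horn's problem on the eigenvalues of
sums \cite{Fulton}. A flag $F$ is a chain of subspaces $F_1\subset\dots\subset F_N$ of the
apparatus space with $\dim F_j=j$. A tuple $(J_1,\dots,J_d)$ of $k$-element subsets of
$\{1,\dots,N\}$ is {\em intersecting} if, for any flags $F^1,\dots,F^d$, some
$k$-dimensional subspace $V$ satisfies
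\be
\dim(V\cap F^i_j)\ge|J_i\cap\{1,\dots,j\}|\quad\mbox{for all }i,j. \label{int}
\ee
These tuples can be listed by a recursion on integers \cite{Klyachko,KT,Belkale}, which our
proofs will not need. With $J_i=\{j_{i1}<\dots<j_{ik}\}$, the tuple is intersecting if and
only if $\sum_i\sum_{a\in M_i}(N-k+a-j_{ia})\le l(N-k)$ for every $1\le l\le k$ and every
intersecting tuple $(M_i)$ of $l$-element subsets of $\{1,\dots,k\}$. Define $h(0)=0$ and
\be
h(k)=\max_{(J_i)}\;\sum_ip_i\sum_{j\in J_i}r_j ,
\ee
the maximum being over intersecting tuples of $k$-element sets, so that $h(N)=1$. Let
$\hat h$ be the least concave function above $h$, and put $\mu_k=\hat h(k)-\hat h(k-1)$. The
first result is that {\em every interaction satisfies}
\be
I_m+S(\rho)\le H(\mu), \label{new}
\ee
{\em and some interaction attains equality.} In particular, (\ref{old}) can be saturated
exactly when $h(k)\le k/N$ for all $k$.

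The inequality follows from the argument of Hersch and Zwahlen (see \cite{Fulton}). Let
$F^i$ be the flag of eigenvectors of $A_i$ in order of decreasing eigenvalue, and let $V$
satisfy (\ref{int}). With $r_{N+1}=0$ we have $A_i=p_i\sum_j(r_j-r_{j+1})P_{F^i_j}$. Since
$\Tr P_VP_{F^i_j}\ge\dim(V\cap F^i_j)$, it follows that
$\Tr P_VA_i\ge p_i\sum_{j\in J_i}r_j$. Hence $\Lambda_k(B)\ge h(k)$, and by concavity
\be
\Lambda_k(B)\ge\hat h(k). \label{maj}
\ee
So $\mu$ is majorized by the spectrum of $B$, which gives (\ref{new}).

Both attainability and our main result rest on the following criterion, a form of the
tangent space method of \cite{Belkale}. Suppose that a $k$-dimensional subspace $V$ is
invariant under every $A_i$. For each $i$ choose an orthonormal eigenbasis of $A_i$ made of
vectors $|y\rangle\in V$ and $|u\rangle\in V^\perp$. Let $W_i$ be the span of those operators
$|u\rangle\langle y|$ for which the eigenvalue of $|y\rangle$ is strictly larger than that of
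$|u\rangle$. Call $V$ {\em transversal} if the sum $W_1+\dots+W_d$ is direct. We claim that
\be
V\mbox{ transversal}\quad\Longrightarrow\quad\Tr P_VB\le h(k). \label{crit}
\ee
To see this, order the $i$-th basis by decreasing eigenvalue, placing vectors of $V^\perp$
first in case of ties. Let $F^i$ be the resulting flag and $J_i$ the set of positions of the
vectors of $V$. Then $\Tr P_VB=\sum_ip_i\sum_{j\in J_i}r_j$, so it suffices to show that
$(J_i)$ is intersecting. Consider the polynomial map
\[
(g,q_1,b_1,\dots,q_d,b_d)\longmapsto(gq_1b_1,\dots,gq_db_d)
\]
on invertible matrices, where each $q_i$ preserves $V$ and $b_i$ preserves $F^i$. Its
derivative at the identity sends $(X,Q_i,R_i)$ to $(X+Q_i+R_i)_i$. In the $i$-th basis, $Q_i$
is any matrix without components $|u\rangle\langle y|$, and $R_i$ is any upper triangular
matrix. Thus $Q_i+R_i$ ranges over the Hilbert--Schmidt orthogonal complement of $W_i$. The
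derivative is therefore onto if the projections of $X$ on the spaces $W_i$ can be prescribed
independently, which is the case when their sum is direct. The image of the map then has
interior points, so by Chevalley's theorem it contains a nonempty Zariski open set and is
dense. For $g_i=gq_ib_i$ in the image,
$\dim(gV\cap g_iF^i_j)=\dim(V\cap F^i_j)$, so $gV$ satisfies (\ref{int}) for the flags
$g_iF^i$. Any tuple of flags is a limit of these. The subspaces $gV$ have a convergent
subsequence, and the dimension of an intersection cannot decrease in the limit. This proves
(\ref{crit}).

Now choose the $U_i$ to minimize the purity $\Tr B^2$. Stationarity under rotations of each
$A_i$ gives $[A_i,B]=0$. Let $V$ be spanned by the eigenvectors of $B$ with eigenvalue above
some threshold, and take the $i$-th basis to diagonalize both $A_i$ and $B$. Suppose that $V$
is not transversal, so that $\sum_iY_i=0$ with $Y_i\in W_i$ not all zero. The self-adjoint
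map $Y\mapsto[Y,B]$ preserves each $W_i$ and is strictly positive on it. Projecting on one of
its eigenspaces, we may assume $[Y_i,B]=\omega Y_i$ with a common $\omega>0$. Define $X_i$ by
dividing each component $|u\rangle\langle y|$ of $Y_i$ by the corresponding positive
difference of eigenvalues of $A_i$. Then $[X_i,A_i]=Y_i$, $[X_i,B]=\omega X_i$ and
$\sum_i\Tr X_i^\dagger Y_i>0$. Put $K_i=X_i-X_i^\dagger$ and
$B(t)=\sum_ie^{tK_i}A_ie^{-tK_i}$. Because $[K_i,A_i]=Y_i+Y_i^\dagger$, the linear term of
$B(t)$ vanishes. Using $[B,K_i]=-\omega(X_i+X_i^\dagger)$ and $X_iY_i=0$, we find
\[
\Tr B(t)^2-\Tr B^2=t^2\sum_i\Tr B[K_i,Y_i+Y_i^\dagger]+O(t^3)
=-2\omega t^2\sum_i\Tr X_i^\dagger Y_i+O(t^3),
\]
which contradicts minimality. So $V$ is transversal, and (\ref{crit}) gives
$\Lambda_k(B)\le h(k)$ wherever the spectrum of $B$ has a gap. Between gaps $\Lambda_k(B)$ is
linear in $k$, so $\Lambda_k(B)\le\hat h(k)$ for all $k$. Together with (\ref{maj}) this
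shows that $B$ has spectrum $\mu$, and therefore
\be
I_{\max}=H(\mu)-S(\rho).
\ee
The graph of $\hat h$ is a Harder--Narasimhan polygon, and the argument is an instance of
the theory of Kirwan and Ness \cite{Kirwan}. Minimizers of the purity for sums of weighted
projectors were studied in \cite{Massey}, and general minimax formulas for convex problems
on moment polytopes are given in \cite{Sakabe}.

The improvement over (\ref{old}) can be large, even if (\ref{old}) is supplemented by
$I_m\le H(p)$. Take $\rho=\epsilon|0\rangle\langle0|+(1-\epsilon){\bf 1}/N$, with one outcome
of probability $1-\epsilon$ and $N$ others of probability $\epsilon/N$. The entropy $S(\rho)$
lies between $(1-\epsilon)\log N$ and $1+(1-\epsilon)\log N$, so both $H(p)$ and
$\log N-S(\rho)$ are at least $\epsilon\log N-1$. But $\mu_1\ge\epsilon(1-\epsilon)$, so
$H(\mu)\le1+(1-\epsilon+\epsilon^2)\log N$ and $I_{\max}\le1+\epsilon^2\log N$.

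We now turn to a single measurement. The optimal records need not commute, and for a given
set of noncommuting records one readout may reveal very little: for uniformly distributed
pure states it yields less than one bit out of $I_m=\log N$ \cite{JRW}. Our main result is
that almost nothing need be lost if the interaction is chosen well. {\em For all $d$, $N$,
$p$ and $\rho$,}
\be
I_{\max}-\sigma\le I_1\le I_{\max},\qquad\sigma=1-\log e+\log\log e=0.08607\ldots
\label{main}
\ee
{\em The lower bound is achieved by unitaries $U_i$ that permute the eigenvectors of $\rho$,
followed by a readout in that basis, and $\sigma$ cannot be replaced by a smaller number.}

An interaction of this kind is described by a $d\times N$ table $x_{iy}$ whose $i$-th row is
a permutation of $(p_ir_1,\dots,p_ir_N)$. Call $L_y=\sum_ix_{iy}$ the {\em load} of column
$y$. The readout yields the mutual information $H(L)-S(\rho)$, so we must find a table with
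$H(L)\ge H(\mu)-\sigma$. Balancing the loads of such a table is a classical scheduling
problem \cite{Coffman}, but here the table has to compete with arbitrary noncommuting
matrices. Moreover, each column must hold exactly one entry of each row. For a mixed
apparatus this forbids the free merging of small entries used in \cite{CGV}.

Choose the table whose loads, listed in increasing order, are lexicographically largest. It
has the following property.

\begin{itemize}
\item[(P)] No permutation of entries within rows, confined to a set $T$ of columns, makes
all loads in $T$ strictly larger than the smallest original load in $T$.
\end{itemize}

\noindent Applying (P) to the exchange of two entries gives
\be
L_y>L_u\ \mbox{ and }\ x_{iy}>x_{iu}\quad\Longrightarrow\quad x_{iy}-x_{iu}\ge L_y-L_u .
\label{swap}
\ee
Write $y\to u$ if $x_{iy}>x_{iu}$ in at least two rows $i$. Call a number $\theta$ a
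{\em cut} if there is no pair $y\to u$ with $L_u\le\theta<L_y$. Cuts are what connects the
table to the quantum problem. If $\theta$ is a cut, let $V$ be spanned by the $k$ levels
with $L_y>\theta$. For the diagonal matrices $A_i$ given by the rows, the spaces $W_i$ are
spanned by disjoint sets of matrix units, so $V$ is transversal and
\be
\sum_{y:\,L_y>\theta}L_y\le h(k). \label{cut}
\ee
The key fact is that {\em if $m$ is the smallest load, there is a cut in the interval
$[m,2m]$.}

To prove it we need one estimate. For a row $i$ and a number $c\ge0$, let $C_i(c)$ be the
union of the intervals $[L_u,L_y)$ over all pairs of columns with $L_u<L_y$ and
$x_{iu}<x_{iy}\le c$. Its length obeys
\be
|C_i(c)|\le c. \label{cover}
\ee
We use induction on the number of entries of the row that are at most $c$. If there are no
such pairs, there is nothing to prove. Otherwise let $u$ have the least load among the
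lighter members of the pairs, and let $y$ be the heaviest column with $x_{iu}<x_{iy}\le c$.
Nothing below $L_u$ is covered, and $L_y-L_u\le c-x_{iu}$ by (\ref{swap}). A pair covering a
point at or above $L_y$ has its heavier member heavier than $y$, so both of its entries are
at most $x_{iu}$. These points lie in $C_i(x_{iu})$, whose length is at most $x_{iu}$ by
induction. This gives (\ref{cover}).

Suppose now that $[m,2m]$ contains no cut. Throughout the argument $x_{iy}$, $L_y$ and the
arrows refer to the original table. As $m$ is not a cut, some column $z$ of load $m$
receives an arrow from a heavier column. Fix $z$, write $z_i=x_{iz}$, and let $v$ be the
heaviest column with $v\to z$. For a column with entries $w_i$, define its load
$L(w)=\sum_iw_i$ and its {\em excess} $\xi(w)=\sum_i\max(w_i-z_i,0)$. By a
{\em configuration} we mean a rearrangement within a set $T$ of columns containing $z$ and
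$v$, with one column of $T$ marked as open, such that

\begin{itemize}
\item[(a)] every column of $T$ other than the open one has new load greater than $m$;
\item[(b)] the entries $w$ of the open column satisfy $L(w)\ge m-\xi(w)$;
\item[(c)] every column of $T$ had original load at most $m+\xi(w)$.
\end{itemize}

\noindent Configurations exist. Let $\beta$ be the smallest positive difference
$x_{iv}-z_i$, so that $\beta\ge L_v-m$ by (\ref{swap}). Exchange the entries of $v$ and $z$
in that row, and mark $v$ as open. Column $z$ now has load $m+\beta$. Column $v$ has load
$L_v-\beta>m-\beta$, and its excess is at least $\beta$ because it still exceeds the $z_i$ in
another row. So (a)--(c) hold with $T=\{z,v\}$.

Take a configuration whose open column has the largest possible excess $\xi$. Let $Y$ be the
set of columns with $L_y>m+\xi$, which is disjoint from $T$ by (c). Visit these columns in
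order of increasing load. At column $y$, exchange entries with the open column in all rows
where currently $w_i<x_{iy}\le z_i$. This changes the excess of neither column. It moves to
the open column a load $\alpha\ge0$, which preserves (b), and
\[
\alpha\le\sum_i\max(z_i-w_i,0)=m+\xi-L(w)\le2\xi .
\]
We claim that the load of $y$ stays above $m$. If it does not, then $\alpha\ge L_y-m>\xi$, so
by (b) the open column now has load above $m$. Column $y$ has excess $\xi'\ge L_y-m>\xi$ and
load $L_y-\alpha>m-\xi>m-\xi'$. All columns used so far had original load at most
$L_y\le m+\xi'$. Marking $y$ as open instead therefore gives a configuration of larger
excess, which is impossible.

After the last visit, all columns of $T\cup Y$ except the open one have load above $m$. By
(P), the final open column has $L(w)\le m$. Setting $c_i=\min(w_i,z_i)$, we obtain
\be
\sum_ic_i=L(w)-\xi\le m-\xi , \label{budget}
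\ee
and in particular $\xi\le m$. By construction, if $y\in Y$ and $x_{iy}\le z_i$, then
$x_{iy}\le c_i$. Also, each $y\in Y$ is heavier than $v$, so it exceeds $z$ in at most one
row. Now take any $\theta\in[m+\xi,2m]$. Since it is not a cut, there is a pair $y\to u$ with
$L_u\le\theta<L_y$, and then $y\in Y$. Of the two or more rows with $x_{iu}<x_{iy}$, at least
one has $x_{iy}\le z_i$, so $\theta\in C_i(c_i)$. Thus the sets $C_i(c_i)$ cover the closed
interval $[m+\xi,2m]$. Being unions of intervals open on the right, they extend beyond $2m$,
and their total length exceeds $m-\xi$. This contradicts (\ref{cover}) and (\ref{budget}),
and the key fact is proved.

The lower bound in (\ref{main}) follows. Call the columns with load at most this cut a
{\em band}. The remaining columns inherit (P), so we can repeat the argument on them. A cut
for them is a cut for the whole table, since none of them has an arrow into an earlier band.
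The columns are thereby divided into consecutive bands, separated by cuts, within each of
which the loads differ by at most a factor of two. Let $\nu$ be obtained from $L$ by
replacing each load by the average over its band. The ordered partial sums of $\nu$ are at
most $h$ at the cuts, by (\ref{cut}), and are linear in between. Hence $\nu$ is majorized by
$\mu$, and $H(\nu)\ge H(\mu)$. It remains to bound the cost of the averaging, as in
\cite{CGV}. In a band with smallest load $m>0$, write $L_y=mt_y$ with $1\le t_y\le2$, and let
$t$ be the mean of the $t_y$. Convexity gives $t_y\log t_y\le2(t_y-1)$, so the band
contributes to $H(\nu)-H(L)$ the amount
\be
\sum_yL_y\log\frac{t_y}{t}\le\Big(2-\frac2t-\log t\Big)\sum_yL_y\le\sigma\sum_yL_y ,
\label{band}
\ee
the maximum being at $t=2\ln2$. A band with $m=0$ contributes nothing. Summing over the
bands gives $H(L)\ge H(\mu)-\sigma$, as required.

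To see that $\sigma$ is optimal we use Frenkel's theorem \cite{Frenkel,FW}. Let ${\cal K}$ be
a convex, permutation invariant set of probability vectors of length $N$. The theorem says
that any channel obtained by measuring states with spectra in ${\cal K}$ is a convex
combination of classical channels, each of which sends vectors from ${\cal K}$ and applies a
deterministic decoding. Take for ${\cal K}$ the convex hull of the permutations of $r$.
Since mutual information is convex in the channel and is not increased by decoding, $I_1$ is
the maximum of $H(L)-S(\rho)$ over tables. Now let the apparatus consist of a pure $n$-level
system and a maximally mixed $s$-level system, and let there be $d$ equally likely outcomes,
with $n\le d\le2n$. Sending the pure part to
$n^{-1/2}\sum_{a=1}^ne^{2\pi{\rm i}aj/d}|a\rangle$ for outcome $j$ makes $B$ maximally mixed,
so $I_{\max}=\log n$. A table distributes $ds$ equal entries among $ns$ columns, and is best
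when each column has one or two of them. This gives $I_1=\log d-2(d-n)/d$, so that
\[
I_{\max}-I_1=2-\frac{2n}{d}-\log\frac dn .
\]
This tends to $\sigma$ as $d/n\to2\ln2$, however large the initial entropy $\log s$ may be.

A small example separates all the quantities involved. Take three equally likely outcomes
and $r=(\frac12,\frac12,0,0,0)$. Let $|\tau_1\rangle,|\tau_2\rangle,|\tau_3\rangle$ be real
unit vectors at $120^\circ$ in a plane $V$, and let $|f_1\rangle,|f_2\rangle,|f_3\rangle$ be an
orthonormal basis of $V^\perp$. The records
$\frac12(|\tau_i\rangle\langle\tau_i|+|f_i\rangle\langle f_i|)$ give $B$ the spectrum
$(\frac14,\frac14,\frac16,\frac16,\frac16)$. Here $W_i$ is spanned by the
$|f_j\rangle\langle\tau_i|$ with $j\ne i$. Any two of the $|\tau_i\rangle$ are independent, so
$V$ is transversal and this spectrum is $\mu$. The best table has one load $\frac13$ and four
loads $\frac16$. In bits, $I_1\approx1.252$ and $I_{\max}\approx1.292$, while
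$\log N-S(\rho)\approx1.322$ and $H(p)\approx1.585$.

Finding the very best table is strongly NP-hard already for a pure apparatus \cite{CGV}.
Our proof nevertheless yields a table within $\sigma+\epsilon$ of $I_{\max}$ in time
polynomial in $N$, $d$ and $1/\epsilon$. Round the entries down to multiples of $\eta$, start
from any table, and call all columns active. Among the active columns, exchange any two
entries that violate (\ref{swap}) until no such pair is left. Each exchange lowers
$\sum_yL_y^2$ by at least $2\eta^2$, and neither lowers the smallest active load $m$ nor
raises its multiplicity. If the active columns have a cut in $[m,2m]$, retire those at or
below it as a band. If not, carry out the visits described above, restarting whenever a
configuration of larger excess appears, which happens at most $1/\eta$ times. Apart from
(\ref{swap}), property (P) was used only to obtain (\ref{budget}). The visits must therefore
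end with $L(w)>m$, which lowers the multiplicity of $m$. We then return to the first step,
and there are at most $N(1+1/\eta)$ such improvements in all. Inequality (\ref{cut}), with
$h$ computed from the rounded entries, holds at each retirement because intersecting tuples
compose: having found $V$ in (\ref{int}), one applies the next tuple to the flags induced on
$V$. The bound $H(L)\ge H(\mu)-\sigma$ then follows as before for the rounded entries.
Rounding changes any final state by at most $Nd\eta$ in trace norm, so by the continuity of
entropy an inverse polynomial $\eta$ suffices.

We add three remarks on the scope of these results. First, the proof of
$H(L)\ge H(\mu)-\sigma$ never used the fact that the rows are proportional to one another.
It therefore shows that {\em any finite ensemble of quantum states can be replaced by
commuting states, with the same probabilities and the same spectra, at a cost of at most
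$\sigma$ in the Holevo quantity.} Second, the orthogonality condition of \cite{Vedral} can be
restored by adjoining a maximally mixed $d$-level register that is shifted cyclically by
$i$. This changes neither $I_m$ nor $I_{\max}$, because transversality is preserved under
tensoring with the identity. Third, the environment $E$ that purifies the apparatus has
entropy $S(\rho)$, which bounds its relative entropy of entanglement $E_{E:A'}$ with the
final apparatus. The relation $E_{E:A'}+I_m\le\log N$ of \cite{Vedral} thus also holds with
$H(\mu)$ in place of $\log N$.

In this letter we have found the exact trade-off between information gain and the mixedness
of the apparatus. It depends on the whole initial spectrum and on the outcome probabilities.
We have also shown that noncommuting records and joint readout together are worth at most
$0.0861$ bits per measurement over the best permutation of levels, and that this value is
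approached. It remains open whether a similar constant exists when the interaction must be
chosen without knowing the outcome probabilities, or when the energy available for it is
limited.

\end{document}
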